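# A Short Proof of the Exponential Lower Bound for Fictitious Play in Potential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fictitious play converges to the set of Nash equilibria in every identical payoff game. Panageas, Patris, Skoulakis and Cevher [12] showed that it can be very slow: in a certain $n\times n$ game it needs $\Omega\big(4^n((n/2-2)!)^4+\frac{1}{n\sqrt\epsilon}\big)$ rounds to reach an $\epsilon$-approximate equilibrium, however ties are broken. We give a self-contained proof of about one page for the same game. It needs no description of the game's approximate equilibria. Instead, an abandoned action falls further behind in every round, and this bounds the equilibrium error of the empirical strategies directly. The proof gives the stronger bound $(2n-2)!/(4\epsilon)$ for all $0<\epsilon\le 1/(8n)$. For this game, both the bound and the range of $\epsilon$ are optimal up to constant factors.

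## 1 Introduction

In *fictitious play*, proposed by Brown [7], two agents play a game repeatedly, and each responds optimally to the frequencies of the other's past actions. These frequencies are the *empirical strategies*. They approach the set of Nash equilibria (NE) in zero-sum games, by Robinson [13], and in identical payoff games, by Monderer and Shapley [11]. For the second class, Panageas et al. ruled out fast convergence.

**Informal Theorem** [12]. *There is a two-player identical payoff game with $n$ actions per player in which, for small $\epsilon$, fictitious play needs*
$$\Omega\Big(4^n\big((n/2-2)!\big)^4+\frac{1}{n\sqrt\epsilon}\Big)\tag{1}$$
*rounds to reach an $\epsilon$-NE from a specified first profile, under every tie-breaking rule. From a uniformly random first profile, the same bound divided by $n^2$ holds in expectation.*

Their proof has two long parts. The first follows the play around a spiral in the payoff matrix, with a separate proposition for each of the four sides. The second is a four-case induction showing that every approximate equilibrium is concentrated at the center of the spiral. Yet the theorem concerns only the mixed strategies that fictitious play actually produces.

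> *Q: Can the lower bound be read off the history of play, without locating the approximate equilibria of the game?*

**Our contributions.** We show that it can, and that the shorter argument gives the exact order of the convergence time.

**Theorem 1.1** (Main result; see Theorem 3.1). *In the game of [12], for every $0<\epsilon\le 1/(8n)$ and every tie-breaking rule, fictitious play needs at least $(2n-2)!/(4\epsilon)$ rounds to reach an $\epsilon$-NE from the specified first profile. From a uniformly random first profile, it needs at least $(2n-2)!/(4n^2\epsilon)$ rounds in expectation. Both bounds imply (1).*

**Remark 1.2.** The theorem in [12] leaves the range of $\epsilon$ implicit. Its proof uses a lemma that requires $\sqrt\epsilon\le 1/(56n^3)$, so our range contains theirs. Some restriction is necessary: Appendix A shows that (1) fails in this game for $\epsilon\ge 12/n$.

**Related Work.** The game comes from [12], as does the reason for the slowdown: each new action must make up a large deficit at one unit per round. Earlier, Brandt, Fischer and Harrenstein [6] showed that exponentially many rounds can pass before an equilibrium action is played.

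The closest later works adapt the spiral to other dynamics. Anagnostides et al. [4] prove an $n^{\Omega(n)}$ bound for the iterates of regret matching, at accuracy of order $1/n$. Anagnostides, Panageas, Patris and Sandholm [3] treat follow the regularized leader. They also identify the spiral as an induced path, and use such paths to get a doubly exponential bound for fictitious play with many players. Like both papers, we index the phases of play by their payoff. What we call the *lag* is the cumulative utility gap of [3], where its linear growth limits the weight of bad actions in the current iterate.

Proposition 3.6 below is a quantitative instance of the improvement principle of Monderer and Sela [10] (see also [5]). Its proof is the familiar "be the leader" step [9]. The ingredient that is new, to our knowledge, is Lemma 3.5, together with its use at the last switch before time $T/2$.

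For convergence rates in zero-sum games, see [1, 2, 8, 14]. No result from the literature is used in our proofs.

**Technical overview.** After the actions are renamed, the spiral is a path whose $k$-th edge pays $k$, so its four sides and the two players can be treated at once. While edge $k$ is played, every action other than $k-1,k,k+1$ loses at least one unit per round against its owner's best action. We use this fact twice. First, it forces the play to cross the edges in order, and one subtraction gives the time spent on each. Second, if a fraction $\theta$ of the history precedes some switch, it shows that a player can gain $\theta(1-\theta)$ by deviating. Consecutive switching times differ by a factor of at most $2n$. Hence, until well after the last switch, some switch has $\theta$ between $1/(4n)$ and $1/2$.

## 2 Preliminaries

### 2.1 Notation and Definitions

An *identical payoff game* is given by a matrix $A\in\mathbb R^{n\times n}$. When row $i$ and column $j$ are chosen, each player receives $A_{ij}$. Mixed strategies $x,y$ give each player $x^\top Ay$, and this function is a potential for the game. We regard the two action sets as disjoint, so every action has an *owner*.

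**Definition 2.1** ($\epsilon$-Nash equilibrium). A pair of mixed strategies is an *$\epsilon$-NE* if neither player can gain more than $\epsilon$ by a unilateral deviation.

### 2.2 Fictitious Play

**Definition 2.2** (Cumulative utility and lag). Fix a sequence of pure profiles. The *cumulative utility* $U_a^{(t)}$ is the total payoff that action $a$ would have earned against the opponent's actions in rounds $1,\dots,t$, with $U_a^{(0)}=0$. The *lag* of $a$ is
$$L_a^{(t)}=\max_b U_b^{(t)}-U_a^{(t)}\ \ge 0,$$
where $b$ ranges over the actions of the owner of $a$.

**Definition 2.3** (Fictitious play). The sequence is a *fictitious play sequence* if in every round $t\ge1$ each player chooses an action $a$ with $L_a^{(t-1)}=0$. The *empirical profile at time $T$* consists of the two players' action frequencies in rounds $1,\dots,T$.

This definition allows any first profile and any resolution of ties.

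Suppose a player has chosen $a_1,\dots,a_T$. An action $a$ earns $U_a^{(T)}/T$ against the opponent's empirical strategy. So this player's best deviation from the empirical profile gains exactly
$$\max_b\frac{U_b^{(T)}}{T}-\frac1T\sum_{t=1}^T\frac{U_{a_t}^{(T)}}{T}\;=\;\frac1{T^2}\sum_{t=1}^T L_{a_t}^{(T)}.\tag{2}$$

## 3 Main Result

Section 3.1 defines the matrix $A$ and rewrites it as a path. Section 3.2 derives the following theorem from two lemmas, and Section 3.3 proves them.

**Theorem 3.1.** *Let $n\ge4$ be even and $0<\epsilon\le 1/(8n)$. Take any fictitious play sequence for $A$ that starts at row $n$ and column $1$. If its empirical profile at time $T$ is an $\epsilon$-NE, then*
$$T\ \ge\ \frac{(2n-2)!}{4\epsilon}.$$
*If instead the first profile is uniformly random, the expected time to reach an $\epsilon$-NE is at least $(2n-2)!/(4n^2\epsilon)$, under any tie-breaking rule. Both bounds imply (1).*

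### 3.1 Construction and Relabeling of the Payoff Matrix $A$

The following is the matrix $K^n(0)$ of [12], with its recursion unrolled.

**Definition 3.2.** For $0\le i\le n/2-1$, let
$$A_{n-i,\,i+1}=4i+1,\qquad A_{i+1,\,i+1}=4i+2,\qquad A_{i+1,\,n-i}=4i+3,\qquad A_{n-i-1,\,n-i}=4i+4,$$
omitting the fourth entry when $i=n/2-1$. All other entries are zero.

Rename row $n-i$, column $i+1$, row $i+1$ and column $n-i$ as actions $4i$, $4i+1$, $4i+2$ and $4i+3$, respectively. Each entry of value $k\ge1$ then sits at actions $k-1$ and $k$. For $n=4$, sorting the rows and columns by their new names gives
$$\begin{pmatrix}2&0&0&3\\0&6&7&0\\0&5&0&4\\1&0&0&0\end{pmatrix}\ \longrightarrow\ \begin{pmatrix}1&0&0&0\\2&3&0&0\\0&4&5&0\\0&0&6&7\end{pmatrix}.$$
From here on we use only the following description.

**Observation 3.3** (Path form). *The actions are $0,1,\dots,2n-1$. The row player owns the even ones and the column player owns the odd ones. The profile $P_k=\{k-1,k\}$ pays $k$, for $1\le k\le 2n-1$, and all other profiles pay $0$. Row $n$ and column $1$ form $P_1$.*

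### 3.2 Lower Bound for Fictitious Play on $A$

Fix a fictitious play sequence that starts at $P_1$.

**Lemma 3.4** (Switching times). *The sequence plays $P_1,P_2,\dots,P_{2n-1}$ in this order, each for one block of consecutive rounds, and never leaves $P_{2n-1}$. For $1\le k\le 2n-2$, let $T_k$ be the last round in which $P_k$ is played, and let $T_0=0$. Then $T_1=1$ and*
$$k!/2\ \le\ T_k\ \le\ kT_{k-1}+1.$$

**Lemma 3.5** (Cost of a switch). *Let $1\le k\le 2n-2$ and $T\ge T_k$. If the empirical profile at time $T$ is an $\epsilon$-NE, then*
$$\epsilon\ \ge\ \frac{T_k}{T}\Big(1-\frac{T_k}{T}\Big).$$

*Proof of Theorem 3.1.* At time $1$ the row player gains $1$ by deviating to action $2$, so $T\ge2=2T_1$. Let $k\le 2n-2$ be the largest index with $2T_k\le T$. Lemma 3.5 gives
$$\epsilon\ \ge\ \frac{T_k}{2T}.$$
If $k<2n-2$, then maximality and Lemma 3.4 give $T<2T_{k+1}\le 2(k+2)T_k\le 4nT_k$. This forces $\epsilon>1/(8n)$, a contradiction. Hence $k=2n-2$, and
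$$T\ \ge\ \frac{T_{2n-2}}{2\epsilon}\ \ge\ \frac{(2n-2)!}{4\epsilon}.$$
A uniformly random first profile equals $P_1$ with probability $1/n^2$, which gives the bound in expectation.

To compare with (1), put $q=n/2-2$. Grouping factors in fours gives $(2n-4)!=(4q+4)!\ge 4!\prod_{\ell=1}^q(4\ell)^4$. Since $(2n-2)(2n-3)\ge n^2$, the smaller of our two bounds is at least $6\cdot256^q(q!)^4/\epsilon$. Now $4^n=256\cdot16^q$ and $1/\epsilon\ge32$, so this quantity is at least $\frac34\cdot4^n(q!)^4$. It is also at least $1/(n\sqrt\epsilon)$. ∎

### 3.3 Strategy Switches and Proofs of Lemmas 3.4 and 3.5

Both lemmas follow from one fact about a single round.

**Proposition 3.6** (Lags grow). *If $P_k$ is played in round $t$, then $L_a^{(t)}\ge L_a^{(t-1)}+1$ for every action $a\notin\{k-1,k,k+1\}$.*

*Proof.* Each player chose an action of maximum cumulative utility, and that action earned $k$. So each player's maximum rises by at least $k$. Meanwhile $U_a$ rises by at most $k-1$: an action $a\le k-2$ never earns more than $a+1$, and an action $a\ge k+2$ earns $0$ in this round. ∎

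*Proof of Lemma 3.4.* By Proposition 3.6, after a round of $P_k$ only $k-1$, $k$ and $k+1$ can have lag zero. The owner of $k$ therefore repeats $k$, and the other player chooses $k-1$ or $k+1$. Thus $P_k$ is followed by $P_k$ or $P_{k+1}$, and $P_{2n-1}$ only by itself.

Let $d_k$ be the number of rounds spent at $P_k$, with $d_0=d_{-1}=0$. Suppose the play has just completed its $s$-th round at $P_k$, where $s\ge1$ and $k\le 2n-2$. So far, action $k$ has been played $s$ times, action $k-2$ has been played $D=d_{k-1}+d_{k-2}$ times, and no action above $k$ has been played. Hence
$$U_{k+1}-U_{k-1}=(k+1)s-\big(ks+(k-1)D\big)=s-(k-1)D.$$
The play must stay at $P_k$ if this is negative, and must move on if it is positive. So each of $P_1,\dots,P_{2n-2}$ is left in turn, $d_1=1$, and
$$d_k-(k-1)(d_{k-1}+d_{k-2})\in\{0,1\}.\tag{3}$$

For the upper bound, $d_{k-1}+d_{k-2}\le T_{k-1}$ gives $T_k=T_{k-1}+d_k\le kT_{k-1}+1$. For the lower bound, we have $d_1,d_2\ge1$ and $k!=(k-1)\big((k-1)!+(k-2)!\big)$. Induction on (3) then gives $d_k\ge k!/2$, and $T_k\ge d_k$. ∎

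*Proof of Lemma 3.5.* Consider the owner of action $k-1$. In the first $T_k$ rounds this player uses only actions $a\le k-1$. Every later round plays some $P_\ell$ with $\ell\ge k+1$, so by Proposition 3.6 it raises the lag of each such $a$ by at least $1$. The first $T_k$ terms of the last sum in (2) are therefore at least $T-T_k$ each, and the other terms are nonnegative. So this player can gain at least $T_k(T-T_k)/T^2$. ∎

This completes the proof of Theorem 3.1.

## 4 Example

The table lists the switching times for $n=4$, computed from (3) for the two extreme tie-breaking rules. Every other rule gives times between these two rows.

| | $T_1$ | $T_2$ | $T_3$ | $T_4$ | $T_5$ | $T_6$ |
|---|---|---|---|---|---|---|
| Switch at every tie | 1 | 2 | 6 | 21 | 97 | 552 |
| Stay at every tie | 1 | 3 | 10 | 38 | 179 | 1025 |

Under the first rule, for instance, half of the history at time $T=194$ precedes the fifth switch. By Lemma 3.5, some player can then gain at least $1/4$ by deviating.

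## 5 Conclusion

The lower bound of Panageas et al. follows from the growth of lags and a two-term recurrence. Their description of all approximate equilibria of the game is a separate statement, which we neither use nor reprove. Working only with the empirical strategies also improves the dependence on the accuracy, from an additive $1/(n\sqrt\epsilon)$ to a multiplicative $1/\epsilon$. Together with Appendix A, this shows that the convergence time from $P_1$ is $\Theta((2n-2)!/\epsilon)$ for all $\epsilon\le1/(8n)$ and all tie-breaking rules.

## A Tightness of Theorem 3.1

This appendix is not needed for the lower bound.

**Proposition A.1.** *Let $n\ge4$ be even. Every fictitious play sequence for $A$ that starts at $P_1$ has the following properties.*

1. *If $0<\epsilon\le1$ and $T\ge 6(2n-2)!/\epsilon$, the empirical profile at time $T$ is an $\epsilon$-NE.*
2. *At some time $T\le 2\cdot n!$, the empirical profile is a $(12/n)$-NE.*

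Since $n!=o\big(4^n((n/2-2)!)^4\big)$, the second item shows that (1) fails in this game for $\epsilon\ge12/n$.

*Proof.* Dividing $T_j\le jT_{j-1}+1$ by $j!$ and summing gives $T_j\le j!\sum_{i=1}^j 1/i!\le 2\cdot j!$.

Suppose round $T+1$ plays $P_k$, with $k\ge2$. No action above $k$ has been played by time $T$. We bound the lags of the remaining actions at time $T$.

- Actions $k-1$ and $k$ have lag zero, because they are played next. Their cumulative utilities are at most $kT$, so every lag is at most $kT$.
- Action $k-2$ was played only in the first $T_{k-1}$ rounds. If action $k-1$ has been played $N$ times, then $U_k^{(T)}=kN$ and $U_{k-2}^{(T)}\ge(k-1)N$. So the lag of $k-2$ is at most $N\le T$.
- Actions below $k-2$ were played only in the first $T_{k-2}$ rounds.

By (2), each player can gain at most
$$\frac{T_{k-1}+kT_{k-2}}{T}\ \le\ \frac{2(k-1)!+2k(k-2)!}{T}\ \le\ \frac{6(k-1)!}{T}.$$

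In item 1 we have $T\ge T_{2n-2}$, so this applies with $k=2n-1$. For item 2, take $k=n$ and $T=T_n-1$. Then $n!/2\le d_n\le T\le 2\cdot n!$, and the gain is at most $12/n$. ∎
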